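# Hub-Driven Enhancement of Superconductivity on Scale-Free Networks: Exact Results beyond the Cavity Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the superconductor-insulator transition of the Random Transverse Ising Model on quenched random networks without approximations. Cavity mean-field theory predicts a phase diagram fixed by the branching ratio $K=\langle k(k-1)\rangle/\langle k\rangle$. We prove that this holds at high temperature and large $K$, where $T_c\simeq JK$, but fails at low temperature. An insulating ground state exists if and only if the degree distribution has an exponential tail. For $p(k)\propto k^{-\gamma}e^{-k/\xi}$ with $\gamma>2$ we determine the critical coupling as $\xi\to\infty$, including its prefactor. It is of order $1/\xi$ for $2<\gamma<3$ and $(\ln\xi)/\xi$ for $\gamma>3$, parametrically below the cavity prediction. For a pure power law with $\gamma>3$, where the cavity theory predicts an insulator at weak coupling, we prove superconductivity with $\ln(1/T_c)$ of order $\ln^2(1/J)$. The main tool is an operator identity that bounds the magnetization on any tree at any temperature.

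## I. Introduction

Whether inhomogeneity can favor superconductivity is a central question for granular materials. A minimal description treats Cooper pairs as Ising pseudospins in random transverse fields. On the Bethe lattice this model was analyzed in a cavity mean-field approximation, which maps the transition onto a directed polymer [1–3].

Bianconi [4] extended this analysis to quenched networks with any degree distribution. She found $T_c\simeq JK$ for $JK\gg1$, and a zero-temperature transition at

$$J_c^{\rm cav}=\frac1{eK\ln(eK)}.\tag1$$

According to Eq. (1), every network with finite $K$ is insulating at weak coupling.

The cavity approximation neglects the reaction of a spin's neighbors on its tunnelling. Monthus and Garel [5] included this effect on regular trees through an approximate renormalization rule. Scale-free networks with a uniform transverse field have been studied by quantum Monte Carlo [6]. We know of no rigorous treatment of the low-temperature phase diagram on networks with unbounded degrees.

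The closest rigorous results concern the contact process. It has an extinction phase on random trees exactly when the degrees have an exponential tail [7,8]. We borrow from that literature the idea of relaying order between stars [7,9]. Those results do not produce an insulating phase, because Ising correlations propagate both ways in imaginary time. They also do not determine the quantum critical coupling.

In this paper we prove a magnetization bound in which every polymer path is dressed by its side branches (Theorem 1). We then show that hubs tunnel as slowly as this dressing allows, to exponential accuracy. Together these facts give a necessary and sufficient condition for an insulating ground state (Theorem 2) and the asymptotically exact replacement of Eq. (1) (Theorem 3). Theorems 4 and 5 give the critical temperature.

## II. Random Transverse Ising model

Let $X_i,Z_i$ be Pauli matrices, and write $X_A,Z_A$ for their products over a set $A$. The Hamiltonian is

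$$H=-J\sum_{\langle ij\rangle}Z_iZ_j-\sum_i\epsilon_iX_i-h\sum_iZ_i ,\qquad J>0,\ h\ge0 .$$

Conjugation by $Z_i$ reverses the sign of $\epsilon_i$. The model of Ref. [4] is therefore obtained by taking the $\epsilon_i$ independent and uniform on $(0,1)$. We set $\beta=1/T$ and use three standard facts, valid on finite graphs with nonnegative couplings and fields.

**(G) Monotonicity [10].** $\langle Z_A\rangle$ increases with the couplings and longitudinal fields, and decreases with the $\epsilon_i$. $\langle X_A\rangle$ decreases with the couplings and longitudinal fields. In particular $\langle X_A\rangle\le\prod_{i\in A}\tanh\beta\epsilon_i$.

**(GHS) Subadditivity [11].** By the GHS inequality, $\langle Z_o\rangle$ in longitudinal fields $b_u$ is at most the sum over $u$ of its values with only $b_u$ present.

**(FK) Random-cluster representation [12].** Give each node a time circle of length $\beta$. Place Poisson cuts at rate $\epsilon_i$, bridges along links at rate $2J$, and bonds to a ghost site at rate $2h$. Reweight by $2^{\#\text{clusters}}$. Then $\langle Z_i\rangle$ is the probability that $(i,0)$ is connected to the ghost. At $h=0$, $\langle Z_i(0)Z_i(s)\rangle$ is the probability that $(i,0)$ is connected to $(i,s)$.

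For any family of node-disjoint subgraphs, connections are at least as likely as under the following independent ingredients:

- the zero-field random-cluster law on each subgraph;
- cuts at rate $2\epsilon_i$ on the remaining nodes;
- bridges at rate $J$ on the remaining links;
- ghost bonds at rate $h$.

This is the usual comparison inequality. One cut or bond changes the number of clusters by at most one, and free boundary conditions are minimal.

## III. Quenched networks

We use the configuration model with $N$ nodes and independent degrees of law $p(k)$, with $\langle k\rangle<\infty$. As $N\to\infty$, a ball of fixed radius around a random node $o$ converges in total variation to the corresponding ball of a random tree. The root of this tree has $k$ children with probability $p(k)$. Every other node has $d=k-1$ children with probability $kp(k)/\langle k\rangle$.

We write $\mathbb E$ for the average over the network and the fields, and define

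$$g(y)=\mathbb E\,y^d,\qquad K=\mathbb E\,d .$$

We assume $K>1$, so that there is a giant component.

The system is *insulating* if $\lim_{h\downarrow0}\limsup_N\mathbb E\langle Z_o\rangle=0$. It is *superconducting* if $\lim_{h\downarrow0}\liminf_N\mathbb E\langle Z_o\rangle>0$. At $T=0$ the limit $\beta\to\infty$ is taken first. By (G) the magnetization increases with $J$, and we let $J_c$ be the supremum of the couplings that are insulating at $T=0$.

## IV. Solution on a quenched network

### A. An exact bound in place of the cavity mapping

Let $\mathcal C$ be the set of nonnegative linear combinations of the strings $Z_AX_B$, with all $Z$'s written on the left. Its positivity property is in the spirit of Ginibre's construction [10].

**Lemma 1.** *If $F\in\mathcal C$, then $\langle F\rangle\ge0$.*

*Proof.* The maps $\rho\mapsto\frac12(Z_C\rho+\rho Z_C)$ and $\rho\mapsto\frac12(X_i\rho+\rho X_i)$ send each string to a string or to zero. Since $\rho=e^{-\beta H}$ solves $\partial_\beta\rho=-\frac12(H\rho+\rho H)$ with $\rho(0)=1$, it belongs to $\mathcal C$. The strings are real and orthogonal for the product ${\rm Tr}(F^TF')$, and $\rho$ is symmetric. Hence ${\rm Tr}(F\rho)={\rm Tr}(F^T\rho)\ge0$. ∎

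Let $\mathcal T$ be a finite induced subtree of the network, rooted at $o$. Let $H_v$ be the zero-field Hamiltonian of $v$ and its descendants in $\mathcal T$. Put $t_v=J/\epsilon_v$. Starting from the leaves, with $c$ running over the children of $v$, define

$$q_v=\prod_c\sqrt{R_c},\qquad R_v=1+t_v^2q_v^2,\tag2$$

$$O_c=1+t_cZ_vQ_c,\qquad Q_v=Z_v\Big(\prod_cO_c\Big)X_v.\tag3$$

The ratio $\epsilon_v/q_v$ is a dressed tunnelling amplitude. Equation (2) is a smooth version of the rule of Ref. [5], of the type used in block renormalization [13]. On a chain, Eq. (3) is closely related to the edge zero mode [14]. On a branching tree its commutator with $H_v$ acquires an extra term, and the key point is that this term has a sign.

**Lemma 2.** *$Q_v$ belongs to $\mathcal C$, is antisymmetric, and anticommutes with $Z_v$. Moreover $\|O_c\|\le\sqrt{R_c}$, $\|Q_v\|\le q_v$, and*

$$[H_v,Q_v]=2\epsilon_vZ_v+F_v,\qquad F_v\in\mathcal C.\tag4$$

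*Proof.* We use induction, with empty products at the leaves. The $O_c$ commute with each other and with $Z_v$. Let $O=\prod_cO_c$.

Since $Q_c^T=-Q_c$, we have $O_c^T=1-t_cZ_vQ_c=X_vO_cX_v$. This gives $Q_v^T=-Q_v$. It also gives $O_c^TO_c=1+t_c^2Q_c^TQ_c$, and hence the norm bounds.

The set $\mathcal C$ is closed under products with disjoint supports, left multiplication by $Z_v$, and right multiplication by $X_v$. Therefore $Q_v\in\mathcal C$.

Now write $H_v=-\epsilon_vX_v+\sum_c(H_c-JZ_vZ_c)$. The first term gives

$$[-\epsilon_vX_v,Q_v]=\epsilon_vZ_v(O+O^T).$$

For the other terms, note that $Z_vZ_c$ commutes with $Z_vX_vQ_c$, because the factors anticommute both at $v$ and at $c$. Using $t_c\epsilon_c=J$ and the induction hypothesis,

$$[H_c-JZ_vZ_c,\,O_cX_v]=-2JZ_vX_vZ_c+t_cZ_vX_v(2\epsilon_cZ_c+F_c)=t_cZ_vX_vF_c .$$

Thus Eq. (4) holds with

$$F_v=\epsilon_vZ_v(O+O^T-2)+\sum_ct_cF_c\Big(\prod_{c'\ne c}O_{c'}\Big)X_v .$$

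In $O+O^T-2$ the terms with an odd number of factors $Q_c$ cancel. The remaining terms have positive coefficients, so $F_v\in\mathcal C$. ∎

Let $[o,u]$ be the path from $o$ to $u$. Let $\partial[o,u]$ be the set of children in $\mathcal T$ of its nodes that are not on the path. Let $b_u$ be the longitudinal field at $u$ plus $J$ times the number of links from $u$ that leave $\mathcal T$.

**Theorem 1.** *At every temperature,*

$$\langle Z_o\rangle\le\sum_{u\in\mathcal T}\frac{b_u}J\prod_{w\in[o,u]}t_w\prod_{c\in\partial[o,u]}\sqrt{R_c},\tag5$$

$$\langle Z_o\rangle\le\sum_{u\in\mathcal T}\frac{b_u}J\sum_{S\ni o,u}\ \prod_{w\in S}t_w\tanh\beta\epsilon_w,\tag6$$

*where $S$ runs over the connected subsets of $\mathcal T$.*

*Proof.* Write $H=H_o-\sum_u\hat b_uZ_u+H_{\rm out}$. Here $\hat b_u$ is the field at $u$ plus $J\sum Z_w$ over its outside neighbors. Both $\hat b_u$ and $H_{\rm out}$ commute with $Q_o$.

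Expanding Eq. (3) produces one string $Z_{A(S)}X_S$ for each connected $S\ni o$, with coefficient $\prod_{w\in S\setminus o}t_w$. Let $Q^{(u)}$ collect the terms with $u\in S$, so that $[Z_u,Q_o]=2Z_uQ^{(u)}$. From $\langle[H,Q_o]\rangle=0$ and Lemmas 1 and 2,

$$\epsilon_o\langle Z_o\rangle\le\sum_u\langle\hat b_uZ_uQ^{(u)}\rangle .$$

The operator $Q^{(u)}$ is obtained by dropping the $1$ from each $O_w$ along the path. Hence $\|Q^{(u)}\|\le\prod_{w\in[o,u]\setminus o}t_w\prod_{c\in\partial[o,u]}\sqrt{R_c}$, which proves Eq. (5).

The matrix $e^{-\beta H}$ has nonnegative entries in the $Z$ basis. So $\langle Z_AX_S\rangle\le\langle X_S\rangle$ for every $A$, and (G) proves Eq. (6). ∎

The directed polymer of Refs. [1,4] keeps only the term $S=[o,u]$ of Eq. (6). In the rigorous bound the polymer is branched.

### B. Criterion for the insulator

As for directed polymers [3], we use fractional moments. Fix $0<m<1$ and put

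$$\kappa=\mathbb E\,t^m=\frac{J^m}{1-m}.$$

Let $y_j=\mathbb E\,R_v^{m/2}$ for a non-root node with $j$ generations kept below it.

**Proposition 1.** *If $y_j\le y$ for all $j$, and $\theta:=\kappa g'(y)<1$, the system is insulating at every $T\ge0$.*

*Proof.* Apply Eq. (5) to the ball of radius $n$. Let $N\to\infty$ and then $h\to0$. Only nodes at depth $n$ contribute, with $b_u=Jd_u$.

Use $\min(1,\sum x_u)\le\sum x_u^m$. Given the degrees along a path, its fields and side branches are independent. Each interior node of the path therefore contributes at most $\kappa\,\mathbb E[d\,y^{d-1}]=\theta$. The magnetization is at most $\kappa\langle k\rangle g(y)\cdot\theta^{n-1}\cdot\kappa K$, which vanishes as $n\to\infty$. ∎

To control $y_j$, observe that

$$0\le\frac{d}{dx}\big(1+t^2x^{2/m}\big)^{m/2}\le t^m.\tag7$$

Taking $x=q_v^m\ge1$ gives $y_{j+1}\le y_0+\kappa[g(y_j)-1]$. By induction and convexity of $g$, all $y_j\le y$ whenever

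$$y_0+\theta\,(y-1)\le y.\tag8$$

The initial value is $y_0=\int_0^1(1+J^2/\epsilon^2)^{m/2}d\epsilon$. Define

$$\Phi(m)=\int_0^\infty\big[(1+x^{-2})^{m/2}-1\big]dx=\frac{m\sqrt\pi}2\,\frac{\Gamma\big(\frac{1-m}2\big)}{\Gamma\big(1-\frac m2\big)}.\tag9$$

The ratio $\Phi(m)/m$ is continuous and increasing on $[0,1)$, with value $\pi/2$ at $m=0$. The part $x>1/J$ of the integral is at most $mJ/2$, so

$$(1-J)\,J\Phi(m)\le y_0-1\le J\Phi(m).\tag{10}$$

### C. Slow tunnelling of hubs

For the converse we may assume $J\le1$. Consider an isolated star at $h=0$, with center $0$ and $\nu$ leaves. Put

$$L=\tfrac12\sum_c\ln(1+t_c^2).$$

**Lemma 3.** *Let $0<\delta\le\frac18$, $\epsilon_0\le\delta J$, $L\ge3$ and $\beta J\ge\nu+1$. Then*

$$\langle Z_0(0)Z_0(s)\rangle\ge\tfrac1{15}\qquad\text{for }0\le s\le\min\{\beta,e^{(1-2\delta)L}\}.$$

*Proof.* Let $G_c$ be $-\epsilon_cX_c-JZ_c$, shifted to have ground energy zero, and let $\phi_c$ be its ground state. Put $G=\sum_cG_c$, $\phi=\bigotimes_c\phi_c$ and $P=\prod_cX_c$. The gap of $G$ is at least $2J$, and

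$$\mu_c:=\langle\phi_c,X_c\phi_c\rangle=(1+t_c^2)^{-1/2}.$$

On the vectors $(|{\uparrow}\rangle f\pm|{\downarrow}\rangle Pf)/\sqrt2$, the Hamiltonian acts on $f$ as $H_\pm=G\mp\epsilon_0P$, up to a common constant. The operator $Z_0$ exchanges the two sectors and leaves $f$ unchanged.

Let $E_\pm$ and $f_\pm$ be the ground energies and ground states of $H_\pm$. Then $|E_\pm|\le\epsilon_0$, and all other levels lie at least $J$ above $E_+$. Also $\langle f_\pm,Gf_\pm\rangle\le2\epsilon_0$. This gives $w_\pm:=\langle\phi,f_\pm\rangle^2\ge1-\delta$, and so $|\langle f_+,f_-\rangle|\ge1-2\delta\ge3/4$.

Expand $u_\pm(\tau)=\langle\phi,e^{-\tau H_\pm}\phi\rangle$ in powers of $\epsilon_0$. The integrand of order $n$ is

$$\prod_c\langle\phi_c,e^{-\tau_0G_c}X_ce^{-\tau_1G_c}\cdots X_ce^{-\tau_nG_c}\phi_c\rangle .$$

Each $e^{-\tau_iG_c}$ is a convex combination of the identity and the projector on $\phi_c$. Each factor is thus an average of powers of $\mu_c$, and for odd $n$ every power is at least one. The integrand lies in $[0,1]$, and is at most $\prod_c\mu_c=e^{-L}$ for odd $n$. Consequently

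$$u_+(\tau)\ge1,\qquad 0\le u_+(\tau)-u_-(\tau)\le e^{-L+\epsilon_0\tau}.$$

In particular $E_+\le E_-$.

Take $\tau=L/J$ and put $\lambda=e^{-(1-2\delta)L}<1/2$. Then

$$u_-(2\tau)\ge(1-\lambda)\,w_+e^{-2\tau E_+},\qquad u_-(\tau)\le u_+(\tau)\le(1+\lambda)\,w_+e^{-\tau E_+}.$$

Since $u_-(2\tau)\le e^{-\tau E_-}u_-(\tau)$, we obtain

$$E_--E_+\le\frac1\tau\ln\frac{1+\lambda}{1-\lambda}\le\frac{3\lambda J}L\le\lambda .$$

The partition function is at most $e^{-\beta E_+}(2+2^{\nu+1}e^{-\beta J})\le3e^{-\beta E_+}$. Keeping one term of the spectral sum bounds the correlation below by $\frac13\cdot\frac9{16}e^{-s\lambda}\ge\frac3{16e}>\frac1{15}$. ∎

### D. Criterion for the superconductor

Fix $0<\delta\le\frac18$ and integers $a,\nu,D\ge1$ and $r\ge2$. Put

$$\tau_r=\lceil(15/J)^r\rceil,\qquad \ell_r=\frac{\ln\tau_r}{1-2\delta},\qquad K_D=\mathbb E[d;\,d\le D].$$

Order the children of each node and call the first $a$ its *exits*. The node and its remaining children form its *star*. A node is *slow* if its field is at most $\delta J$, its star has at most $\nu$ leaves, and its star has $L\ge\ell_r$. Let $P_s$ be the probability that a non-root node is slow.

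**Proposition 2.** *If $P_s\,a\,K_D^{r-1}\ge60$, the system is superconducting for every $\beta\ge\max\{\tau_r,(\nu+1)/J\}$ and at $T=0$.*

*Proof.* The *successors* of a slow node $v$ are the slow nodes $r$ generations below it, reached through an exit and through intermediate nodes with at most $D$ children. Their mean number is $P_saK_D^{r-1}$. Iterating gives node-disjoint stars joined by paths that avoid the other stars. We apply the comparison in (FK) to these stars.

Suppose the point $(v,s)$ has been reached. Let $U$ be the set of times in $[s,s+\tau_r)$ at which $v$ is connected to $(v,s)$ inside its star. By Lemma 3, the length of $U$ has mean at least $\tau_r/15$.

Divide the interval into unit windows $I$. A given successor is reached in $I$ if three events occur:

- the first link has a bridge in $U\cap I$;
- the other $r-1$ links each have a bridge in $I$;
- the $r-1$ intermediate nodes have no cut in $I$.

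Given $U$, this has probability at least

$$\tfrac12J|U\cap I|\,\big(\tfrac12Je^{-2}\big)^{r-1}\ge|U\cap I|/\tau_r .$$

Different windows are independent. The successor is therefore reached with probability at least $\mathbb E[1-e^{-|U|/\tau_r}]\ge\mathbb E|U|/(2\tau_r)\ge1/30$.

Restart from the first arrival time at each successor reached. Its star and descendants are independent of the exploration so far, and their law is invariant under time translations. The nodes reached thus form a Galton-Watson process with mean at least $2$ and at most $aD^{r-1}$ offspring. By the second-moment method, its survival probability is bounded below independently of $\beta$.

The root, after one child is discarded, is slow with positive probability. If the process lasts $n$ generations, the cluster of $(o,0)$ has total length at least $n$. This event depends only on a ball of fixed radius. Hence

$$\liminf_N\mathbb E\langle Z_o\rangle\ge C(1-e^{-hn}),$$

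with $C>0$ independent of $n$, $h$ and $\beta$. The finite-$N$ error is also independent of $\beta$, so $T=0$ is included. Letting $n\to\infty$ completes the proof. ∎

**Corollary 1.** *Suppose that, for some $0<m<1$, $g(y_0)=\infty$ and $K(J/15)^m>1$. Then the system is superconducting at $T=0$ and at all sufficiently small $T>0$.*

*Proof.* Take $a=1$. Choose $m'>m$, $\delta$ and $D$ such that

$$K_D\,(J/15)^{m'/(1-2\delta)}>1 .$$

The star of a random node satisfies $\mathbb E\,e^{mL}\ge\mathbb E[y_0^{d-1};d\ge1]=\infty$. The increments of $\ell_r$ are bounded, so $\Pr(L\ge\ell_r)\ge2e^{-m'\ell_r}$ for infinitely many $r$. For each such $r$, a large enough $\nu$ gives $P_s\ge\delta Je^{-m'\ell_r}$. Along these values, $P_sK_D^{r-1}\to\infty$, and Proposition 2 applies. ∎

## V. Phase diagram

### A. Phase diagram at $T=0$

**Theorem 2.** *$J_c>0$ if and only if $\sum_kp(k)e^{\alpha k}<\infty$ for some $\alpha>0$. If this condition holds, the system is insulating at all temperatures for small $J$. If it fails, every $J>0$ is superconducting below some positive temperature.*

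*Proof.* If the condition holds, fix $y>1$ with $g'(y)<\infty$, and take $m=1/2$. As $J\to0$ we have $\theta\to0$ and $y_0\to1$. Equation (8) and Proposition 1 then apply.

If it fails, $g(y_0)=\infty$ for every $m$. Since $K>1$, Corollary 1 applies for small $m$. ∎

Now let $p(k)\propto k^{-\gamma}e^{-k/\xi}$ for $k\ge k_0\ge1$, with $\gamma>2$. As $\xi\to\infty$, $K$ is of order $\xi^{3-\gamma}$ for $\gamma<3$ and of order $\ln\xi$ for $\gamma=3$. For $\gamma>3$ it tends to a limit $K_\infty$, which we assume exceeds $1$.

**Theorem 3.** *Let $m_*=\ln K/\ln\xi$ and $J_*=1/[\xi\,\Phi(m_*)]$. Fix $0<\eta<1$ and let $\xi$ be large. For $J\le(1-\eta)J_*$ the system is insulating at all $T\ge0$. For $J\ge(1+\eta)J_*$ it is superconducting at all sufficiently small $T\ge0$. In particular,*

$$J_c=(1+o(1))\times\begin{cases}\dfrac{2\,\Gamma\big(\frac{\gamma-1}2\big)}{(3-\gamma)\sqrt\pi\;\Gamma\big(\frac{\gamma-2}2\big)}\;\dfrac1\xi,&2<\gamma<3,\\[3mm]\dfrac2\pi\,\dfrac{\ln\xi}{\xi\ln\ln\xi},&\gamma=3,\\[3mm]\dfrac2{\pi\ln K_\infty}\,\dfrac{\ln\xi}\xi,&\gamma>3.\end{cases}\tag{11}$$

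*Proof.* We have $m_*\to\max(3-\gamma,0)<1$. Choose $\zeta>0$ so that, for large $\xi$, the ratios $\Phi((1\pm\zeta)m_*)/\Phi(m_*)$ lie within $\eta/4$ of $1$. By (G) it suffices to treat $J=(1\pm\eta)J_*$. In both cases $\ln(1/J)=(1+o(1))\ln\xi$.

*Superconductor.* Take $J=(1+\eta)J_*$ and $m=(1-\zeta)m_*$. By Eq. (10), $y_0>e^{1/\xi}$, so $g(y_0)=\infty$. Also $K(J/15)^m=K^{\zeta+o(1)}>1$. Corollary 1 applies.

*Insulator.* Take $J=(1-\eta)J_*$, $m=(1+\zeta)m_*$ and $y=1+(1-\eta/2)/\xi$. Then

$$y_0\le1+\frac{1-3\eta/4}\xi,\qquad \kappa K=\frac{K^{-\zeta+o(1)}}{1-m},\qquad y^ke^{-k/\xi}\le e^{-\eta k/(2\xi)} .$$

For $\gamma\le3$, the last bound gives $g'(y)=O(K)$. Hence $\theta\to0$, and Eq. (8) holds.

For $\gamma>3$, dominated convergence gives $g'(y)\to K_\infty$, so $\theta\to K_\infty^{-\zeta}<1$. This is not small enough for Eq. (8), and we bound $y_j$ in two steps. Fix $D$, and let bars denote the recursion (2) with $q_v$ replaced by $1$ whenever $v$ has more than $D$ children.

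*Step 1: bounded degrees.* Let $z_j=\mathbb E\bar R^{1/4}-1$. Equations (7) and (10) with exponent $1/2$ give

$$z_{j+1}\le J\Phi(\tfrac12)+2\sqrt J\,[(1+z_j)^D-1].$$

For small $J$ it follows that $z_j\le2J\Phi(\frac12)$ for all $j$. Hence $\mathbb E\sqrt{\bar q}-1=O(J)$, uniformly in $j$.

For $m\le1/2$ we have $x\,\partial_x(1+x^2)^{m/2}\le m\sqrt x$. Integrating,

$$(1+t^2\bar q^2)^{m/2}-(1+t^2)^{m/2}\le2m\sqrt t\,(\sqrt{\bar q}-1).$$

Since $mJ=O(1/\xi)$, we obtain $\bar y_j\le y_0+O(mJ^{3/2})=y_0+o(1/\xi)$, uniformly in $j$.

*Step 2: restoring the hubs.* We have $\bar y_j\le y_j$, with equality at $j=0$. As long as $y_j\le y$, Eq. (7) gives

$$\begin{aligned}y_{j+1}-\bar y_{j+1}&\le\kappa\,[g(y_j)-g(\bar y_j)]+\kappa\,\mathbb E[\bar y_j^{\,d}-1;\,d>D]\\&\le\theta\,(y_j-\bar y_j)+CD^{3-\gamma}/\xi ,\end{aligned}$$

with $C$ independent of $D$ and $\xi$. Choose $D$ so that $CD^{3-\gamma}\le(1-\theta)\eta/8$ for all large $\xi$. Induction gives $y_j-\bar y_j\le\eta/(8\xi)$ and $y_j\le y$ for every $j$. Proposition 1 applies.

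Equation (11) now follows from Eq. (9). ∎

For $2<\gamma<3$, the ratio $J_c/J_c^{\rm cav}$ is of order $\xi^{2-\gamma}\ln\xi$ and tends to zero. For $\gamma>3$, Eq. (1) has a positive limit, whereas the true $J_c$ vanishes.

### B. Phase diagram for $T>0$

We first confirm the high-temperature prediction of Ref. [4]. Let $T_c$ be the supremum of the temperatures at which the system is not insulating.

**Theorem 4.** *The system is insulating if $K\tanh\beta J<1$. It is superconducting if $K(1-e^{-\beta J})(1-\frac23\beta^2)>1$. Hence, for large $K$ and $JK$,*

$$T_c=JK\,\big[1+O(K^{-1})+O((JK)^{-2})\big].$$

*Proof.* For the first claim, use (G) to set all $\epsilon_i=0$ and pin the spins at depth $n$. By (GHS), the mean magnetization as $h\to0$ is at most $\langle k\rangle K^{n-1}\tanh^n\beta J$.

For the second claim, use the comparison in (FK) with no subgraphs. A time circle with at most one cut is connected, and this has probability at least $1-\mathbb E(2\beta\epsilon)^2/2=1-\frac23\beta^2$. A link carries a bridge with probability $1-e^{-\beta J}$. The resulting site-bond percolation is supercritical. ∎

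At weak coupling the hubs control $T_c$ even when $K$ is finite.

**Theorem 5.** *Let $p(k)\propto k^{-\gamma}$ for $k\ge k_0$, with $\gamma>3$ and $K>1$. Put $\Lambda=\ln(1/J)$ and fix $\eta>0$. For small $J$ the system is*

$$\text{insulating if }\ \ln\beta\le\frac{\gamma-3-\eta}{\ln K}\,\Lambda^2,\qquad\text{superconducting if }\ \ln\beta\ge\frac{\gamma-2+\eta}{\ln K}\,\Lambda^2 .$$

*Proof. Superconductor.* In Proposition 2 take

$$\delta=\tfrac18,\qquad a=\lceil\Lambda^3/J\rceil,\qquad\nu=2a,\qquad r=\lceil(\gamma-2+\eta/2)\Lambda/\ln K\rceil .$$

A node has between $2a$ and $3a$ children with probability of order $a^{2-\gamma}$. Each leaf of its star contributes at least $\frac12\ln2$ to $L$ with probability $J$. So, for such a node, $L\ge\Lambda^3/4$ with probability tending to one, while $\ell_r=O(\Lambda^2)$.

Therefore $P_sa\ge J^{\gamma-2+o(1)}$, and $P_saK_D^{r-1}\to\infty$ for a large fixed $D$. Finally $\ln\tau_r=(\gamma-2+\eta/2+o(1))\Lambda^2/\ln K$, so the condition on $\beta$ is met.

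*Insulator.* Put $D=J^{-1+\zeta}$ and $m=(1+\zeta)\ln K/\Lambda$. For small fixed $\zeta>0$, the hypothesis implies $\beta^m\le D^{\gamma-3}J^\zeta$. Call the root, and every node with more than $D$ children, a *hub*.

By (G) we may pin the spins outside the ball of radius $n$ and set $\epsilon=0$ on the hubs. By (GHS) we may treat one source $u$ at a time. Any branch below a hub that does not contain $u$ can then be deleted. Indeed, the hub's spin is conserved, and the partition function of the branch does not depend on its sign.

Apply Eq. (6), which extends by continuity to $\epsilon=0$. A hub has weight $\omega_w=\beta J$, and any other node has weight at most $\omega_w=t_w$. The sum over $S$ is then at most

$$\prod_{w\in[o,u]}\omega_w\prod_cV_c,$$

where $c$ runs over the off-path children of the non-hub nodes of the path. Here $V_c=1+\beta J$ for a hub, and $V_c=1+t_c\prod_{c'}V_{c'}$ otherwise, with $c'$ running over the children of $c$.

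Put $y=1+J^{1-\zeta/2}$ and $\theta=\kappa Ky^D$. Then $\theta\to K^{-\zeta}<1$. Let $v_j=\mathbb E\,V^m$ with $j$ generations kept. The function $(1+tx^{1/m})^m$ has slope at most $t^m$, so $v_j\le y$ implies

$$v_{j+1}\le\mathbb E(1+t)^m+\beta^m\Pr(d>D)+\theta\,(y-1).$$

The first two terms also bound $v_0$. Since $(1+t)^m-1\le\min(t,\sqrt t)$, the first term is $1+O(J\Lambda)$. The second is $O(J)$. Both corrections are $o(y-1)$, so $v_j\le y$ for all $j$.

Now repeat the proof of Proposition 1. The two ends of the path contribute finite factors independent of $n$. Each interior node contributes at most

$$\theta+\beta^m\,\mathbb E[d;\,d>D]=K^{-\zeta}+o(1)<1 .$$

The magnetization therefore vanishes. ∎

This critical temperature is far larger than the annealed value $T_c\propto e^{-1/(JK)}$ of Ref. [4]. At the same couplings, the quenched cavity theory gives no superconductivity at all.

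## VI. Conclusions

The branching ratio controls the high-temperature transition, while the tail of the degree distribution controls the low-temperature one. A hub with a small on-site field tunnels at a rate that is exponentially small in its degree, and the cavity mean-field approximation omits this effect. Including it yields the exponential-tail criterion, the critical coupling (11), and superconductivity at arbitrarily weak coupling on power-law networks with finite $K$.

Several questions remain open. The constants $\gamma-3$ and $\gamma-2$ in Theorem 5 do not match, so that theorem fixes only the order of $\ln(1/T_c)$. Equation (11) does not cover $\gamma\le2$. All results take $N\to\infty$ first, and since the relevant hubs are rare, small networks may not display them. Finally, the proofs use the Ising form of the coupling, and we make no claim about the XY model.
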